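\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof}:\quad}
\newcommand{\eop}{\quad$\square$\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\title{Failure of Averaging for the Perturbed KdV Equation\\ and the Critical Order of Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the equation
\[u_t+u_{xxx}-6uu_x=\epsilon f(u),\quad x\in\R/\Z,\quad\int u\,dx=0,\]
the averaging principle predicts that the KdV actions of a typical solution follow the averaged equation for $t\lesssim\epsilon^{-1}$. We prove this for Gaussian initial data whenever $f$ is a $C^1$ mapping which gains more than half a derivative. Below half a derivative the principle is false. Given \emph{any} probability measure on initial data whose first three spectral gaps are open, we find a $C^\infty$ mapping $f$, independent of $t$ and $\epsilon$ and smoothing of every order less than $1/2$, with the following property. Along a sequence $\epsilon\to0$, with probability close to one, the solution is captured into a resonance and its actions deviate from the averaged ones by a quantity of order one.
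\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
The subject of this paper is the equation
\begin{equation}\label{pkdv}
u_t+u_{xxx}-6uu_x=\epsilon f(u),\quad x\in\R/\Z,\quad\int u\,dx=0,\quad 0<\epsilon\le1.
\end{equation}
The mapping $f$ may be nonlocal. It depends neither on $t$ nor on $\epsilon$. We write $H^p$ for the Sobolev space of real periodic functions of mean zero, and $\|\cdot\|_p$ for its norm. The nonlinear Fourier transform $\Psi$ maps $H^p$ onto
\[h^p=\Big\{v=(v_1,v_2,\dots):\ v_j\in\C,\ |v|_p^2=\sum_j(2\pi j)^{2p+1}|v_j|^2<\infty\Big\}.\]
The KdV flow preserves the actions $I_j=\frac12|v_j|^2$ and rotates the angles $\varphi_j=\arg v_j$ with frequencies $W_j(I)$. We measure actions in the norm $|I|_p=2\sum(2\pi j)^{2p+1}|I_j|$. In the slow time $\tau=\epsilon t$, the actions $I^\epsilon(\tau)$ and angles $\varphi^\epsilon(\tau)$ of a solution of (\ref{pkdv}) satisfy a system
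\[\dot I=F(I,\varphi),\qquad\dot\varphi=\epsilon^{-1}W(I)+G(I,\varphi).\]
The \emph{averaging principle} asserts that for typical initial data $I^\epsilon(\tau)$ is close to the solution of
\begin{equation}\label{av}
\dot J=\langle F\rangle(J):=\int_{\T^\infty}F(J,\varphi)\,d\varphi,\qquad J(0)=I^\epsilon(0).
\end{equation}

In finite dimension this is Anosov's theorem \cite{An,AKN,LM}. If the frequency map is nondegenerate, then for every $C^1$ perturbation $I^\epsilon\to J$ in Lebesgue measure on the initial data. Individual solutions can be captured into resonances, and convergence almost everywhere can fail (see Neishtadt's example in \cite{Ki}, and \cite{BK}). But by Liouville's formula the captured solutions always form a set of small measure.

In infinite dimension there is no Lebesgue measure, and the question is what remains of this theorem. For KdV with damping and a random force, averaging was justified by Kuksin and Piatnitski \cite{KPi,Ku}. In the deterministic case Huang \cite{H1} proved it for Gaussian data and analytic perturbations which gain more than one derivative, and asked whether the smoothing can be dispensed with. In \cite{H2} he showed that it suffices, under suitable regularity assumptions, to have a measure which is quasi-invariant uniformly in $\epsilon$; see also the survey \cite{HK}. For Hamiltonian perturbations the actions are known to be stable near finite-gap tori, see \cite{H3} and the references there.

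We show that some smoothing is necessary, and we find the critical order. Let $p\ge0$ be an integer.

\st{Assumption A$(p,\zeta)$.} The mapping $f:H^p\to H^{p+\zeta}$ is of class $C^1$.

\st{Definition 0.1} (\cite{H1}). A Gaussian measure $\mu$ on $h^p$ is \emph{$\zeta_0$-admissible} if the variables $\mathrm{Re}\,v_j$, $\mathrm{Im}\,v_j$, $j\ge1$, are independent and centered, with variances $\sigma_j(2\pi j)^{-2p-1}$, where $\sum\sigma_j<\infty$ and $\inf_j j^{\zeta_0}\sigma_j>0$.

\st{Theorem 0.2.} Let Assumption A$(p,\zeta)$ hold with $1/2<\zeta\le1$, and let $\mu$ be $2\zeta$-admissible. Fix $T>0$, and let $\mathcal D\subset h^p$ be the set of data for which the solution of (\ref{av}) exists on $[0,T]$. Then, as $\epsilon\to0$:

(i) The solution of (\ref{pkdv}) exists for $\tau\in[0,T]$ for all data in $\mathcal D$ outside a set of measure $o(1)$, and $\sup_{\tau\le T}|I^\epsilon(\tau)-J(\tau)|_p\to0$ in measure on $\mathcal D$.

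(ii) For every $g\in C(\T^\infty)$, $\ \sup_{\tau\le T}\big|\int_0^\tau g(\varphi^\epsilon(\tau'))\,d\tau'-\tau\int g\,d\varphi\big|\to0$ in measure on $\mathcal D$.
\medskip

Our main result is that both assertions fail below the order $1/2$.

\st{Theorem 0.3.} Let $\mathcal K\subset H^0$ be a compact set on which $I_1I_2I_3>0$, and let $T,\eta>0$. There are a probability space $(\Xi,\mathbf P)$, mappings $f_\xi$, $\xi\in\Xi$, and constants $\rho,\epsilon_0,C>0$ with the following properties.

(i) Each $f_\xi:H^p\to H^{p+\zeta}$ is of class $C^\infty$, for all integers $p\ge0$ and all $\zeta<1/2$. For $f=f_\xi$ the solutions of (\ref{pkdv}) and (\ref{av}) are global, and $\|u(t)\|_p\le C(p,\|u(0)\|_p,T')$ for $|t|\le T'\epsilon^{-1}$, for every $T'$.

(ii) For \emph{every} $u(0)\in\mathcal K$ and every $\epsilon\le\epsilon_0$, with $\mathbf P$-probability at least $1-\eta$ there is a subinterval of $[0,T]$ of length $\rho$ on which
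\[|I^\epsilon-J|_0\ge\rho,\qquad|W_2(I^\epsilon)-8W_1(I^\epsilon)|\le C\sqrt\epsilon,\qquad\varphi^\epsilon_2-8\varphi^\epsilon_1\in[-1,1]\ \ (\mathrm{mod}\ 2\pi).\]

The parameter $\xi$ does not depend on time. It serves only to treat all initial data at once, and Fubini's theorem removes it.

\st{Corollary 0.4.} Let $\mu$ be any Borel probability measure on $H^0$ such that $I_1I_2I_3>0$ almost surely, and let $T,\eta>0$. Then there are a mapping $f$ with the properties in Theorem 0.3(i) and a number $\rho>0$ such that
\[\limsup_{\epsilon\to0}\ \mu\Big\{u(0):\ \sup_{\tau\le T}|I^\epsilon(\tau)-J(\tau)|_0\ge\rho\Big\}\ge1-\eta.\]

The corollary applies to all admissible Gaussian measures. It also applies to measures on analytic data, and to measures on finite-gap data, which is the classical setting of Whitham averaging. So Anosov's theorem cannot be extended to general smooth perturbations of KdV by a better choice of the notion of typical data. The Gaussian measure with $\sigma_j=j^{-1}\log^{-2}(j+1)$ is $2\zeta$-admissible for every $\zeta>1/2$. For this measure the critical order of smoothing is therefore exactly $1/2$, in each class $C^r$, $1\le r\le\infty$.

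Our counterexample is nonlocal and is not analytic. We do not decide whether an analytic one exists, nor what happens at $\zeta=1/2$. We make no claim about particular perturbations such as $u_{xx}$ or $-u$.

The construction has three parts.
\begin{enumerate}
\item[(a)] A solution which approaches the resonance $W_2=8W_1$ is captured if a certain phase lies in a given short interval. This is the classical mechanism of capture \cite{AKN}.
\item[(b)] Some time earlier, the perturbation records this phase in the high actions. A number $y$ is stored by multiplying $N$ actions, with indices of order $N$, by factors $e^{\pm\gamma y}$. It can be read without knowledge of the initial actions as soon as $\gamma\gg N^{-1/2}$. This is the origin of the exponent $1/2$.
\item[(c)] The perturbation uses the record to move the phase into the required interval. A smooth function on $H^0$ depends very weakly on the high actions, so the correction it applies is smaller than any power of $\epsilon$. We amplify it by passing through a long chain of resonances, first forwards and then backwards.
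\end{enumerate}
Thus the high modes absorb the phase volume which the low modes lose, as the memory of Maxwell's demon does \cite{Be}. Storage with random signs is the idea of spread spectrum watermarking \cite{CKLS}. Part (c) combines Loschmidt's reversal of velocities with the use of instability for control \cite{SOGY}. The proof of Theorem 0.2 follows Anosov's scheme, as in \cite{H1}, with an estimate of the kind known for flows on Wiener space \cite{Cr,UZ}.

Sections 1 and 2 collect facts on KdV and on the averaged equation. Theorem 0.2 is proved in Section 3. In Section 4 we carry out (a) and (c) for a system with two frequencies. In Section 5 we embed this system in KdV, add (b), and prove Theorem 0.3. Corollary 0.4 is derived in Section 6.

\st{Agreements.} Differentiability is understood in the real Fr\'echet sense. Cut-off functions are smooth and take values in $[0,1]$. Measures on $H^p$ and $h^p$ are identified by means of $\Psi$.

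\st{Notation.} We put $\T=\R/2\pi\Z$ and $|x|_*=\mathrm{dist}(x,2\pi\Z)$. For $\phi\in\T^\infty$, $\Phi_\phi v=(e^{i\phi_j}v_j)_j$ and $\langle g\rangle(v)=\int g(\Phi_\phi v)\,d\phi$. A set or function is called \emph{invariant} if it is invariant under all $\Phi_\phi$.

\section{Preliminaries on KdV}
\subsection{Birkhoff coordinates}
We use only the following facts.

\st{Theorem 1.1.} Let $p\ge0$ be an integer.

(i) (\cite{KP}) $\Psi:H^p\to h^p$ is an analytic diffeomorphism which transforms KdV into $dv_j/dt=iW_j(I)v_j$. Its differential $d\Psi(0)$ is a weighted Fourier transform, and is an isomorphism $H^q\to h^q$ for all real $q$.

(ii) (\cite{KST}; see also \cite[Section 2]{KM}) The maps $\Psi-d\Psi(0):H^p\to h^{p+1}$ and $\Psi^{-1}-d\Psi(0)^{-1}:h^p\to H^{p+1}$ are analytic and bounded on bounded sets.

(iii) (\cite[Theorem 1.2]{KM}, \cite{KP}) The map $I\mapsto\tilde W=(W_j-(2\pi j)^3)_j$ is real analytic from $\{I\ge0:|I|_0<\infty\}$ to $l^\infty$, and $\tilde W_j=-6I_j+O(|I|_0^2)$ at the origin.

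\subsection{The perturbed equation in Birkhoff coordinates}
In the slow time, (\ref{pkdv}) becomes
\begin{equation}\label{v}
\dot v_j=i\epsilon^{-1}W_j(I)v_j+P_j(v),\qquad P(v)=d\Psi(u)f(u),\quad u=\Psi^{-1}(v),
\end{equation}
and $F_j=\mathrm{Re}(\bar v_jP_j)$. By Theorem 1.1(ii), for $0\le\zeta\le1$ and $1\le r\le\infty$,
\begin{equation}\label{transfer}
f\in C^r(H^p,H^{p+\zeta})\quad\Longleftrightarrow\quad P\in C^r(h^p,h^{p+\zeta}).
\end{equation}
From now on we work with $P$, which is always locally Lipschitz from $h^p$ to $h^{p+\zeta}$ for some $\zeta>0$. A solution of (\ref{pkdv}) means a continuous curve in $h^p$ satisfying (\ref{v}). For $p\ge3$ this is the usual notion.

By Theorem 1.1(iii), the substitution $v_j\mapsto e^{-i(2\pi j)^3\tau/\epsilon}v_j$ turns (\ref{v}) into a locally Lipschitz ordinary differential equation in $h^p$. So solutions exist locally and are unique, and
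\begin{equation}\label{inv}
\frac{d}{d\tau}g(v)=dg(v)P(v)\quad\mbox{for every invariant $C^1$ function $g$.}
\end{equation}
For a compact set $K\subset h^p$, the set
\[K[C]=\{v:\ |v_j|\le|v^0_j|+|w_j|\ \mbox{for all $j$, for some}\ v^0\in K,\ |w|_{p+\zeta}\le C\}\]
is compact and invariant. Since $|v_j(\tau)|\le|v_j(0)|+\int_0^\tau|P_j|$, we have
\begin{equation}\label{comp}
v(0)\in K,\quad\int_0^\tau|P(v)|_{p+\zeta}\le C\quad\Longrightarrow\quad v(\tau)\in K[C].
\end{equation}
In particular, a solution continues as long as $|P(v)|_{p+\zeta}$ stays bounded.

\section{The averaged equation}
Following \cite{Ku}, put $R(v)=\int\Phi_{-\phi}P(\Phi_\phi v)\,d\phi$. This map is locally Lipschitz, since orbits of $\T^\infty$ are compact. It commutes with rotations, so $R_j(v)=0$ if $v_j=0$. For $r=(\sqrt{2J_j})_j\in h^p$ we have $\langle F_j\rangle(J)=r_j\,\mathrm{Re}\,R_j(r)$.

\st{Lemma 2.1.} Equation (\ref{av}) has a unique local solution $J\ge0$, continuous in the norm $|\cdot|_p$, and it depends continuously on $J(0)$. For an invariant $C^1$ function $g$,
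\begin{equation}\label{invav}
\frac{d}{d\tau}g(r)=\langle dg\cdot P\rangle(r).
\end{equation}

\pf We claim that (\ref{av}) is equivalent to the locally Lipschitz equation $\dot r=\mathrm{Re}\,R(r)$. Along a solution of the latter $|R_j(r)|\le C_j|r_j|$, so $r_j$ stays nonnegative and $J_j=r_j^2/2$ solves (\ref{av}). Conversely, if $J$ solves (\ref{av}), then $|\dot J_j|\le C_j\sqrt{J_j}$, so $r_j$ is Lipschitz. The equation for $r_j$ holds where $r_j>0$, and both its sides vanish almost everywhere on $\{r_j=0\}$. This proves the claim.

Finally, $g(\bar v)=g(v)$, so $dg(r)\,\mathrm{Re}\,R(r)=dg(r)R(r)=\langle dg\cdot P\rangle(r)$.\eop

If $r,r'$ correspond to $J,J'$, then
\begin{equation}\label{sqrt}
|r-r'|_p^2\le|J-J'|_p.
\end{equation}

\section{Entropy of Gaussian measures and proof of Theorem 0.2}
We first reduce the theorem to the case
\begin{equation}\label{bl}
P:h^p\to h^{p+\zeta}\quad\mbox{is bounded and Lipschitz.}
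\end{equation}
It is enough to consider data in a compact subset of the open set $\mathcal D$. The union $K'$ of the tori $\{I=J(\tau)\}$ over these data and over $\tau\le T$ is compact and invariant. So $P$ and $dP$ are bounded in a neighborhood of $K'$. Multiplying $P$ by a cut-off function of $\mathrm{dist}(v,K')$, we achieve (\ref{bl}) without changing the curves $J$. By (\ref{sqrt}), a solution of the modified equation with small $\sup|I^\epsilon-J|_p$ also solves the original one. We assume (\ref{bl}) for the rest of the section.

\st{Lemma 3.1.} Let $\mathbf g$ be the standard Gaussian measure on $\R^d$. Let $X$ be a smooth vector field such that $|X|$ and the Hilbert--Schmidt norm of $dX$ are at most $C_1$. Put $\delta X=x\cdot X-\mathrm{div}\,X$. Then $\int\exp(\delta X/2C_1)\,d\mathbf g\le2$.

\pf Let $c=1/(2C_1)$. The map $x\mapsto x-cX(x)$ is a diffeomorphism. The series for the logarithm gives $\log\det(1-c\,dX)\ge-c\,\mathrm{div}\,X-1/4$. By the change of variables formula,
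\[1=\int\det(1-c\,dX)\,e^{cx\cdot X-c^2|X|^2/2}\,d\mathbf g\ge e^{-3/8}\int e^{c\,\delta X}d\mathbf g.\quad\square\]

\st{Lemma 3.2.} If $v(0)$ has law $\mu$, then $v(\tau)$, $0\le\tau\le T$, has a density $\varrho^\epsilon_\tau$ with respect to $\mu$, and $\int\varrho^\epsilon_\tau\log\varrho^\epsilon_\tau\,d\mu\le C$ uniformly in $\epsilon$ and $\tau$.

\pf Let $\Pi_n$ be the projection onto the first $n$ modes. On $\Pi_nh^p$ consider (\ref{v}) with $P$ replaced by a mollification $P^n$ of $\Pi_nP$, which is uniformly $1/n$-close to it and obeys the same bounds.

In the coordinates $x_j=(2\pi j)^{p+1/2}\sigma_j^{-1/2}v_j$ the measure $\Pi_n\mu$ becomes $\mathbf g$. The map $v\mapsto x$ is bounded from $h^{p+\zeta}$ to $l^2$, since $\sigma_j\ge cj^{-2\zeta}$. The map $x\mapsto v$ is Hilbert--Schmidt from $l^2$ to $h^p$, since $\sum\sigma_j<\infty$. So in these coordinates $P^n$ is a field $X$ as in Lemma 3.1, with $C_1$ independent of $n$.

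The KdV part of the equation has zero divergence and is orthogonal to $x$. By Liouville's formula, the density of $x(\tau)$ with respect to $\mathbf g$ satisfies $\log\varrho_\tau(x(\tau))=\int_0^\tau\delta X(x(\tau'))\,d\tau'$. So $\mathcal E(\tau)=\int\varrho_\tau\log\varrho_\tau\,d\mathbf g$ is finite. The entropy inequality $\int\psi\varrho\,d\mathbf g\le\int\varrho\log\varrho\,d\mathbf g+\log\int e^\psi d\mathbf g$ gives
\[\mathcal E(\tau)=\int_0^\tau\!\!\int\delta X\,\varrho_{\tau'}\,d\mathbf g\,d\tau'\le2C_1\int_0^\tau(\mathcal E(\tau')+\log2)\,d\tau'.\]
By Gronwall's lemma $\mathcal E$ is bounded uniformly in $n$ and $\epsilon$.

Fix $\epsilon$ and $v(0)$. By (\ref{comp}), the solution and its approximations with data $\Pi_nv(0)$ lie in one compact set. On this set $\tilde W$ is Lipschitz and $\Pi_nP\to P$ uniformly. So the approximations converge, again by Gronwall's lemma. Relative entropy is jointly lower semicontinuous under weak convergence, and the lemma follows.\eop

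\st{Lemma 3.3.} Let $g:h^p\to\R$ be continuous, or bounded and Borel. Then
\[\sup_{\tau\le T}\Big|\int_0^\tau(g-\langle g\rangle)(v(\tau'))\,d\tau'\Big|\to0\quad\mbox{in $\mu$-measure as $\epsilon\to0$.}\]

\pf By Lemma 3.2 the densities $\varrho^\epsilon_\tau$ are uniformly integrable. Since $g\mapsto\langle g\rangle$ is a contraction in $L^1(\mu)$, it suffices to treat continuous $g$.

For a finitely supported integer vector $k\ne0$, the analytic function $k\cdot W$ is not identically zero, by Theorem 1.1(iii). For each $v$ it is therefore not identically zero on $v+\Pi_nh^p$ for some $n$, and by Fubini's theorem its zero set is $\mu$-null. By the Kronecker--Weyl theorem,
\[g_S(v):=\frac1S\int_0^Sg(\Phi_{tW(I(v))}v)\,dt\to\langle g\rangle(v)\quad\mu\mbox{-a.e. as }S\to\infty.\]

Let $v(0)$ lie in a compact set $K$. For $\tau\le T+1$ the solution stays in a compact set $K[C]$. For fixed $S$ and $0\le t\le S$, Gronwall's lemma gives $|v(\tau+\epsilon t)-\Phi_{tW(I(\tau))}v(\tau)|_p=O(\epsilon)$. Hence $\int_0^\tau(g-g_S)(v)\,d\tau'\to0$, uniformly in $\tau\le T$ and $v(0)\in K$. Finally,
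\[\int_K\int_0^T|g_S-\langle g\rangle|(v(\tau))\,d\tau\,d\mu\le\int_0^T\!\!\int_{K[C]}|g_S-\langle g\rangle|\,\varrho^\epsilon_\tau\,d\mu\,d\tau,\]
which tends to zero as $S\to\infty$, uniformly in $\epsilon$.\eop

\noindent{\it Proof of Theorem 0.2}:\quad Assertion (ii) is Lemma 3.3 for the function $g(\varphi(v))$. For (i), fix a compact set $K$ of data and $\rho>0$. There is an $n$, independent of $\epsilon$, such that the inequalities
\[\sup_{\tau\le T}\Big|\int_0^\tau(F_j-\langle F_j\rangle)(v)\,d\tau'\Big|\le\frac1n,\qquad j\le n,\]
imply $\sup|I^\epsilon-J|_p\le\rho$. Indeed, the curves $I^\epsilon$ are uniformly Lipschitz and lie in a compact set. A sequence of counterexamples would thus have a subsequence converging uniformly to a solution of (\ref{av}), contrary to Lemma 2.1. It remains to apply Lemma 3.3 to $F_1,\dots,F_n$.\eop

The restriction $\zeta\le1$ was used only in (\ref{transfer}). If the smoothing is assumed for $P$, the theorem holds for all $\zeta>1/2$.

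\section{A system with two frequencies}
In this section the time is denoted by $s$, and $\nu>0$ is a small parameter. We consider systems
\begin{equation}\label{model}
\dot\theta=\nu^{-1}\omega+\mathcal G,\qquad\dot\omega=\mathcal F,\qquad\mathbf x=(\theta,\omega)\in\T^2\times\R^2.
\end{equation}
The case $\mathcal G=0$, $\mathcal F=\mathbf e:=(1,0)$ is called \emph{free motion}. It preserves the phase
\[\vartheta_0(\mathbf x)=\theta_1-\omega_1^2/2\nu\in\T.\]
All trajectories start with $\omega$ near $\omega^*=(-1,1)$.

\subsection{Capture}
\noindent{\bf Lemma 4.1.} There are $c_*>0$ and a smooth field $\mathcal F^c(s,\theta_1)$, equal to $\mathbf e$ near $s=0$ and with $\theta$-average $\mathbf e$, such that the following holds for small $\nu$. If $\mathcal F=\mathcal F^c$, $\mathcal G=0$,
\[|\omega(0)-\omega^*|\le1/10\quad\mbox{and}\quad|\vartheta_0(\mathbf x(0))+c_*\sqrt\nu|_*\le\nu^{2/3},\]
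then $|\theta_1|_*\le1$ and $|\omega_1|\le\sqrt{2\nu}$ for $2\le s\le3$.

\pf Choose smooth $2\pi$-periodic functions $U,B$ of mean zero as follows. The function $U$ is odd, $U'\le1$, and $U(x)=x$ on $[-1,1]$. Thus $x-U(x)$ is nondecreasing and equals $x$ on $\pi\Z$, so it is at least $x/2$ for $x\ge\pi$. The function $B$ vanishes on $[-2,-1]\cup[1,\pi]$, satisfies $-1\le B\le0$ on $[-1,1]$, and equals $-1$ on $[-\frac12,\frac12]$. For small $d>0$ put
\[V(s,x)=-x+\chi_1(s)\big(U(x)+d\,sB(x)\big),\qquad\mathcal F^c=(-\partial_xV(s,\theta_1),0).\]
Here $\chi_1$ is a cut-off function which is $0$ near $0$ and $1$ for $s\ge s_*$. We take $s_*<1$ so small, independently of $d\le1$, that $\omega_1\le-1/2$ on $[0,s_*]$.

Let $x(s)$ be a lift of $\theta_1$, and let $E=\omega_1^2/2\nu+V(s,x)$. We choose the lift so that $|E(0)-c_*\sqrt\nu|\le\nu^{2/3}$. Then $x(0)\le1.21/2\nu$, and
\[\dot E=\chi_1'U(x)+d\,(s\chi_1)'B(x).\]

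\emph{The approach.} Let $3d\max|B|\le1/4$. As long as $x\ge\pi$ and $|E|\le1/4$, we have $\omega_1^2/2\nu\ge x/2-1/2\ge x/3$. So $x$ decreases, and this stage lasts at most $\sqrt{6\nu x(0)}<1.91$. During it $|\omega_1|\ge\sqrt\nu$ and
\[\nu\int\frac{ds}{\omega_1^2}=\nu^2\int\frac{dx}{|\omega_1|^3}\le C\sqrt\nu\int_\pi^\infty x^{-3/2}dx.\]
We integrate $\dot E$ by parts, using $ds=\nu\,dx/\omega_1$, the boundedness of $\dot\omega_1$, and the periodic primitives of $U$ and $B$. The term with $U$ is supported where $|\omega_1|\ge1/2$, and contributes $O(\nu)$. The term with $B$ contributes at most $Cd\,\nu(\max|\omega_1|^{-1}+\int\omega_1^{-2}ds)\le C_0d\sqrt\nu$, where $C_0>0$ does not depend on $d$.

Put $c_*=2C_0d$. Then the stage ends at $x=\pi$, at a time later than $s_*$, with
\[\tfrac12C_0d\sqrt\nu\le E\le4C_0d\sqrt\nu.\]
On $[1,\pi]$ the energy $E$ is constant and $V\le0$, so this interval is crossed in time $O(\nu^{1/4})$. Hence $x$ enters $(-1,1)$ before $s=2$.

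\emph{The well.} While $|x|\le1$ we have $-3d\le V\le0$ and $\dot E=d\,B(x)\le0$. Suppose that $x$ reaches $\pm1$ again, for the first time at $s'\le3$. The points $(x,\omega_1)=(\pm1,0)$ are equilibria, so $\omega_1(s')\ne0$ and $E(s')>0$. Then $E>0$, and therefore $\omega_1\ne0$, from the entrance up to $s'$. So $x$ has crossed $[-\frac12,\frac12]$, with speed at most $\sqrt{8d/\nu}$. During this crossing $E$ lost at least $\sqrt{d\nu/8}$. If $d$ is so small that $\sqrt{d/8}>4C_0d$, this is a contradiction. Thus $|x|<1$ up to $s=3$, and $\omega_1^2/2\nu\le E+3d\le1$.\eop

\subsection{A chain of resonances}
Fix $0<\eta<1/11$. Put $r_0=0$, $q_0=1$, and $r_j=2-1/j$, $q_j=j$ for $j\ge1$. For $j\ge0$ define
\[k_j=q_j(1,-r_j)\in\Z^2,\quad w_j=(r_j,1),\quad z_j(\omega)=\omega_1-r_j\omega_2,\quad l_j=\frac1{20(j+1)^2},\quad\eta_j=2^{-j}\eta.\]
Note that $z_j(w_j)=0$. The strips $\Sigma_j=\{|z_j|\le2l_j\}$ are disjoint in the band $\frac12\le\omega_2\le2$. We fix:
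\begin{itemize}
\item an even cut-off function $\chi\in C_0^\infty(-1,1)$, equal to $1$ near $0$;
\item a cut-off function $\chi_0\in C_0^\infty(0,4)$, equal to $1$ on $[0.1,3.9]$;
\item nonnegative functions $\psi_j\in C_0^\infty(l_j,2l_j)$ with integral $1$;
\item smooth odd $2\pi$-periodic functions $b_j=\sum\hat b_j(m)e^{imx}$ with $b_j(x)=x$ for $|x|\le\pi-\eta_j$.
\end{itemize}
Put
\[g_j(x)=\sum_{m\ne0}\hat b_j(m)\sqrt{q_j|m|/2\pi}\;e^{-i\pi\,\mathrm{sgn}(m)/4}e^{imx}.\]
As $\chi$ is constant near $0$, the stationary phase formula gives
\begin{equation}\label{fres}
\int\chi(z/l_j)e^{i\Lambda z^2/2}dz=\sqrt{2\pi/|\Lambda|}\,e^{i\pi\,\mathrm{sgn}(\Lambda)/4}+O_j(\Lambda^{-2}),\qquad|\Lambda|\ge1.
\end{equation}
Therefore
\begin{equation}\label{saw}
A_j(x):=\int\chi(z/l_j)\,g_j(x+q_jz^2/2\nu)\,dz=\sqrt\nu\,b_j(x)+O_j(\nu^2)\quad\mbox{in }C^1(\T).
\end{equation}

For a sequence $\beta=(\beta_j)_{j\ge0}$ in $[-\pi,\pi]$ define
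\[\mathcal F^a(s,\theta,\omega)=\mathbf e+\chi_0(s)\sum_{j\ge1}c_j\,\chi(z_j/l_j)\,g_j(k_j\cdot\theta+\beta_j)\,w_j.\]
The constants $c_j>0$ are so small that the $j$-th term has $C^j$-norm at most $2^{-j}10^{-3}$. So $\mathcal F^a$ is smooth. Given an integer $M\ge1$ and $\kappa\in\R$, let $\mathcal S_\kappa$ be the flow map from $s=0$ to $s=4$ of (\ref{model}) with
\begin{equation}\label{forw}
\mathcal F=\mathcal F^a,\qquad\mathcal G=\kappa\,\chi_0(s)\,\psi_M(z_M)\,\mathbf e.
\end{equation}
A trajectory with $|\omega(0)-\omega^*|\le1/10$ stays in the band. It crosses each of $\Sigma_0,\Sigma_1,\dots$ once, in this order, while $\chi_0=1$. The term $\mathcal G$ shifts $\theta$ by exactly $\kappa\mathbf e$, between the actions of the $M$-th and $(M+1)$-st terms of $\mathcal F^a$.

Let $\kappa=0$. Between the actions of the $j$-th and $(j+1)$-st terms (for $j=0$, before the first term) the motion is free. There a lift of $\theta$ coincides with a quadratic polynomial $\Theta_j(s)$. In $\Sigma_j$ we have $\dot z_j=1$. So, with some constants $s_j\in[0,4]$ and $\vartheta_j$,
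\[z_j=s-s_j,\qquad k_j\cdot\theta=\vartheta_j+q_j(s-s_j)^2/2\nu\qquad\mbox{in }\Sigma_j.\]
For $j=0$ this agrees with the definition of $\vartheta_0$. The $j$-th term of the force is thus an even function of $s-s_j$. Integrating it twice, we get the exact relations
\begin{align}
k_j\cdot\Theta_j(s)&=\vartheta_j+q_j(s-s_j)^2/2\nu,&&j\ge0,\label{par}\\
\Theta_j(s)&=\Theta_{j-1}(s)+\nu^{-1}c_jA_j(\vartheta_j+\beta_j)(s-s_j)w_j,&&j\ge1.\label{kick}
\end{align}

\st{Definition 4.2.} An initial point $\mathbf x$ with $|\omega-\omega^*|\le1/12$ is \emph{good} if $|\vartheta_j+\beta_j-\pi|_*\ge2\eta_j$ for all $j\ge0$.
\medskip

The phase $\vartheta_j$ does not depend on $\beta_j$. So if the $\beta_j$ are independent and uniformly distributed, then for each $\nu$ and each $\mathbf x$ with $|\omega-\omega^*|\le1/12$,
\begin{equation}\label{pgood}
\mathbf P(\mathbf x\mbox{ is not good})\le\sum_j\eta_j=2\eta.
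\end{equation}

\subsection{Reversal and amplification}
Let $\mathcal R(\theta,\omega)=(\theta,-\omega)$. This map is the time-one map of a system (\ref{model}) with $\mathcal G=0$, for all $\nu$ simultaneously.

To see this, identify $\R^2$ with $\C$, so that $\mathbf e=1$. Take a smooth real function $\phi$ on $[0,1]$ with $\phi=0$ near $0$ and $\phi(1-s)=3\pi-\phi(s)$. Then $\int\cos\phi=0$. On this convex class of functions $\int\sin\phi$ takes both signs, so we may assume that $\int e^{i\phi}=0$. Take also a smooth real function $\mathsf n$ with $\mathsf n(s)=s$ near $0$ and $\mathsf n(1-s)=-\mathsf n(s)$. The field
\[\mathcal F^r=\dot{\mathsf n}+i\dot\phi\,(\omega-\mathsf n)\]
equals $\mathbf e$ near $s=0$ and $s=1$. Its trajectories are $\omega=e^{i\phi}\omega(0)+\mathsf n$. So $\omega(1)=-\omega(0)$ and $\int_0^1\omega\,ds=0$, as required.

A \emph{round} is the following system on $0\le s\le10$. On $[0,4]$ it is (\ref{forw}). Afterwards $\mathcal G=0$, and
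\[\mathcal F=\mathcal F^r(s-4,\omega)\ \mbox{on }[4,5],\quad\mathcal F=\mathcal F^a(9-s,\theta,-\omega)\ \mbox{on }[5,9],\quad\mathcal F=\mathcal F^r(s-9,\omega)\ \mbox{on }[9,10].\]
The pieces fit together smoothly. The flow map over $[5,9]$ is $\mathcal R\mathcal S_0^{-1}\mathcal R$, so the map of the round is $\mathcal S_0^{-1}\mathcal S_\kappa$. If $\mathcal F$ is replaced by its $\theta$-average, then $\omega(10)=\omega(0)$. In both cases $|\omega|\le5$ throughout, provided that $|\omega(0)-\omega^*|\le1/10$.

The next lemma is the central step. It says that a round amplifies the shift $\kappa$ by a factor of order $\nu^{-M/2}$. Put $\Gamma_M=\prod_{j=1}^Mc_jq_j(r_j-r_{j-1})^2>0$.

\st{Lemma 4.3.} Let $\mathbf x=(\theta,\omega)$ be good, $\kappa=\nu^{M/2}\hat\kappa$ with $|\hat\kappa|\le C_2$, and $\mathbf x'=(\theta',\omega')=\mathcal S_0^{-1}\mathcal S_\kappa\mathbf x$. Then for small $\nu$
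\[\omega'-\omega=O(\nu),\qquad\vartheta_0(\mathbf x')-\vartheta_0(\mathbf x)=\hat\kappa\big(\Gamma_M\omega_2^M+O(\sqrt\nu)\big)\pmod{2\pi}.\]
The constants and the bound on $\nu$ depend only on $M,C_2,\eta$.

\pf We have $|\omega'-\omega|\le8\cdot10^{-3}$. So (\ref{par}) and (\ref{kick}) apply to the trajectories with $\kappa=0$ of both $\mathbf x$ and $\mathbf x'$. We mark the quantities of the second trajectory by primes. Since $\mathcal S_0\mathbf x'=\mathcal S_\kappa\mathbf x$, the lifts can be chosen so that $\Theta'_M=\Theta_M+\kappa\mathbf e$.

The differences $D_j=\Theta'_j-\Theta_j$ are affine in $s$. Put $\|D_j\|=\max_{[0,4]}|D_j|$ and $p_j=z_j(D_j(s_j))$. By (\ref{par}),
\begin{equation}\label{diff}
s'_j-s_j=-\nu z_j(\dot D_j),\qquad\vartheta'_j-\vartheta_j=q_jp_j-\tfrac12\nu q_jz_j(\dot D_j)^2.
\end{equation}
We show by downward induction that $\|D_j\|=O(\nu^{j/2}|\hat\kappa|)$. This holds for $j=M$, and $p_M=\kappa$. Suppose that it holds for some $j\ge1$. Then $|\vartheta'_j-\vartheta_j|\le\eta_j$ for small $\nu$. As $\mathbf x$ is good, $b_j$ has slope one between $\vartheta_j+\beta_j$ and $\vartheta'_j+\beta_j$. By (\ref{saw}) and (\ref{diff}),
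\[A_j(\vartheta'_j+\beta_j)-A_j(\vartheta_j+\beta_j)=\sqrt\nu\,q_jp_j+O(\nu\|D_j\|).\]
Subtracting the two relations (\ref{kick}) and using $s_j'-s_j=O(\nu\|D_j\|)$, we obtain
\begin{equation}\label{rec}
D_{j-1}(s)=-\nu^{-1/2}c_jq_jp_j\,(s-s_j)\,w_j+O(\|D_j\|).
\end{equation}
This completes the induction.

Each of the first $M$ terms of $\mathcal F^a$ changes $\omega_2$ by $O(\sqrt\nu)$. Hence $s_j-s_{j-1}=(r_j-r_{j-1})\omega_2+O(\sqrt\nu)$, where $\omega_2$ is the initial value. Also $z_{j-1}(w_j)=r_j-r_{j-1}$. So (\ref{rec}) gives
\[p_{j-1}=\nu^{-1/2}c_jq_j(r_j-r_{j-1})^2\omega_2\,p_j+O(\nu^{j/2}|\hat\kappa|).\]
Therefore $p_0=\hat\kappa(\Gamma_M\omega_2^M+O(\sqrt\nu))$. It remains to use (\ref{diff}) with $j=0$, and $\omega'-\omega=\nu\dot D_0$.\eop

\subsection{Feedback}
We add to a round three variables which do not act on $\mathbf x$. They start from zero and satisfy $\dot y_i=\mathcal Y_i$, where
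\[\mathcal Y_1+i\mathcal Y_2=\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\,\chi_0(s)\chi(z_0/l_0)\,e^{i\theta_1},\qquad\mathcal Y_3=\chi_0(s)\psi_0(z_0)\,\omega_2.\]
They change only during the first crossing of $\Sigma_0$, and $|y_i|\le2$. By (\ref{fres}), their values after this crossing are
\begin{equation}\label{record}
y_1+iy_2=\sqrt\nu\,e^{i\vartheta_0(\mathbf x(0))}+O(\nu^2),\qquad y_3=\omega_2(0).
\end{equation}
For $Y\in\R^3$ write $\mathbf Y=Y_1+iY_2$. For $\mathbf Y\ne0$ and $Y_3>0$ define
\[\kappa_M(Y)=-\frac{|\mathbf Y|^M}{\Gamma_MY_3^M}\Big(b_0(\arg\mathbf Y+\beta_0)-\beta_0+c_*|\mathbf Y|\Big).\]
This function does not involve $\nu$.

\st{Lemma 4.4.} There are $C_M\ge1$ and $\nu_M>0$ with the following property. Let $\nu\le\nu_M$, let $\mathbf x$ be good, and let $|Y-y|\le\nu^{3/2}$, where $y$ is the final value (\ref{record}). Then the round with $\kappa=\kappa_M(Y)$ maps $\mathbf x$ to a point $\mathbf x'$ with
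\[|\omega'-\omega|\le C_M\nu,\qquad|\vartheta_0(\mathbf x')+c_*\sqrt\nu|_*\le C_M\big(\sqrt\nu\,|\vartheta_0(\mathbf x)|_*+\nu\big).\]

\pf Put $x_0=b_0(\vartheta_0+\beta_0)-\beta_0$. As $\mathbf x$ is good, $x_0\equiv\vartheta_0\pmod{2\pi}$ and $|x_0|\le2\pi-2\eta$. So $|x_0|\le\pi\eta^{-1}|\vartheta_0|_*$. By (\ref{record}), $|\mathbf Y|=\sqrt\nu(1+O(\nu))$ and $\arg\mathbf Y=\vartheta_0+O(\nu)$. Hence $\Gamma_M\omega_2^M\hat\kappa=-x_0-c_*\sqrt\nu+O(\nu)$, and Lemma 4.3 applies.\eop

After one such round $|\vartheta_0|_*=O(\sqrt\nu)$. So after two such rounds, with a new constant $C'_M$,
\begin{equation}\label{two}
|\omega-\omega(0)|\le C'_M\nu,\qquad|\vartheta_0+c_*\sqrt\nu|_*\le C'_M\nu.
\end{equation}

\section{Proof of the main theorem}
We prove the theorem with $11\eta$ in place of $\eta$, and for some value $T_0$ of $T$. Multiplying $f$ by $T_0/T$ then gives the general case.

The parameter $\xi$ consists of the following independent, uniformly distributed variables: signs $\varsigma_m,\varsigma'_m=\pm1$ for $m\ge1$, angles $\beta_j,\tilde\beta_j\in[-\pi,\pi]$ for $j\ge0$, and a number $\alpha\in[0,1]$.

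We define a smooth field $\mathcal F(s,\theta,\omega)$ for all $s$. It equals $\mathbf e$ for $s\le0$. On $[0,10]$ it is the field of a round with parameters $\beta$, and on $[10,20]$ that of a round with parameters $\tilde\beta$. For $s\ge20$ it is $\mathcal F^c(s-20,\theta_1)$. The functions of Section 4.4 are denoted $\mathcal Y_1,\mathcal Y_2,\mathcal Y_3$ for the first round and $\mathcal Y_4,\mathcal Y_5,\mathcal Y_6$ for the second.

\subsection{Storing numbers in the high actions}
For integers $n\ge L\ge14$ put
\[N=2^{nL},\qquad\gamma=2^{4n}N^{-1/2}\le2^{-3n},\qquad\delta=N^{-3L},\qquad M=6L^3.\]
Consider the six blocks of indices $\mathcal B_{n,i}=\{m:iN<m\le(i+1)N\}$, $1\le i\le6$. Fix a smooth function $\mathsf q(Q)\ge\max(Q,1/24)$ which equals $Q$ for $Q\ge1/12$. Define functions on $h^0$ by
\[S_{n,i}=\frac1N\sum_{m\in\mathcal B_{n,i}}\varsigma_m\log\Big(1+\frac{I_m}\delta\Big),\qquad Q_{n,i}=\frac1N\sum_{m\in\mathcal B_{n,i}}\frac{I_m}{I_m+\delta},\qquad Y_{n,i}=\frac{S_{n,i}}{\gamma\,\mathsf q(Q_{n,i})}.\]

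\st{Lemma 5.1.} Let $n$ be larger than an absolute constant. Suppose that $I_m=I^0_me^{\gamma\varsigma_my}$ for $m\in\mathcal B_{n,i}$, where $|y|\le2$, and that
\begin{equation}\label{noise}
|S_{n,i}(I^0)|\le2^nN^{-1/2}.
\end{equation}
Then $|Y_{n,i}(I)|\le|y|+4^{-n}$. If moreover
\begin{equation}\label{warm}
I^0_m\ge\delta\quad\mbox{for at least a quarter of the indices }m\in\mathcal B_{n,i},
\end{equation}
then $|Y_{n,i}(I)-y|\le4^{-n}$.

\pf The second derivative of $\log(1+e^x)$ is bounded. By Taylor's formula at the point $I$, $S(I^0)=S(I)-\gamma yQ(I)+O(\gamma^2)$. So $Y=yQ/\mathsf q(Q)+O(2^{-3n})$, which gives the first claim. Under (\ref{warm}) a quarter of the $I_m$ are at least $\delta/2$. So $Q\ge1/12$ and $\mathsf q(Q)=Q$.\eop

Fix a cut-off function $\chi_2\in C_0^\infty(\eta,1-\eta)$ equal to $1$ on $[2\eta,1-2\eta]$, and a cut-off function $\chi_3\in C_0^\infty(\frac12,2)$ equal to $1$ on $[0.8,1.2]$. Put
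\[K_n(v)=\chi_2\big(\log_2|\mathbf Y|^{-2}-n-\alpha\big)\,\chi_3(Y_3)\,\kappa_M(Y),\qquad Y=(Y_{n,1},Y_{n,2},Y_{n,3})(v).\]
Define $\tilde K_n$ in the same way from $Y_{n,4},Y_{n,5},Y_{n,6}$ and $\tilde\beta_0$. Finally put
\[\mathcal G_n(s,\omega,v)=\big(K_n(v)\chi_0(s)+\tilde K_n(v)\chi_0(s-10)\big)\psi_M(z_M)\,\mathbf e.\]

We estimate the derivatives of order $r\le L$, uniformly in $\xi$. As a function of $Y$, $K_n$ is supported where $2^{-n-2}\le|\mathbf Y|^2\le2^{-n}$, and its derivatives are at most $C(L)2^{n(r-M)/2}$. For $r\ge1$ the derivatives of $S_{n,i}$ and $Q_{n,i}$ on $h^0$ are at most $C(L)\delta^{-r/2}$. On the support of $K_n$ the quotients $S_{n,i}/\gamma$, $i\le3$, are bounded, so there the derivatives of $Y$ are at most $C(L)\gamma^{-1}\delta^{-r/2}$. The same holds for $\tilde K_n$. Since $2^{n/2}\gamma^{-1}\delta^{-1/2}\le N^{2L}$, the chain rule gives
\[\|\mathcal G_n\|_{C^L(\R^3\times h^0)}\le C(L)\,2^{-nM/2}N^{2L^2}=C(L)\,2^{-nL^3}.\]

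We now let $L=L_n$ be nondecreasing and tend to infinity so slowly that, for all large $n$ and with $M_n=6L_n^3$,
\begin{equation}\label{slow}
L_n\le n,\qquad\|\mathcal G_n\|_{C^{L_n}}\le2^{-n},\qquad2^{-n}\le\nu_{M_n},\qquad C_{M_n},\,C'_{M_n}\le2^{n/3}.
\end{equation}
We write $N_n,\gamma_n,\delta_n$ accordingly, and use only the levels $n\ge n_0$. The number $n_0$ is chosen after all the constants except $\epsilon_0$. The blocks $\mathcal B_{n,i}$ are disjoint, and $\mathcal G=\sum_{n\ge n_0}\mathcal G_n$ is smooth, with bounded derivatives.

Define diagonal operators $\mathsf D_1,\dots,\mathsf D_6$ and a vector $\Upsilon$ by
\[(\mathsf D_iv)_m=\tfrac12\gamma_n\varsigma_mv_m,\qquad\Upsilon_m=\sqrt{-1}\,\varsigma'_mN_n^{-L_n}\qquad(m\in\mathcal B_{n,i},\ n\ge n_0),\]
all other components being zero. We have $\gamma_n=N_n^{-1/2+4/L_n}$ and $L_n\to\infty$. Therefore
\begin{equation}\label{order}
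\mathsf D_i:h^p\to h^{p+\zeta}\ \mbox{is bounded and}\ \Upsilon\in h^p,\quad\mbox{for all $p$ and all $\zeta<1/2$.}
\end{equation}
Moreover $|\Upsilon|_1\to0$ as $n_0\to\infty$.

\subsection{The perturbation. Proof of assertion (i)}
Put
\[\theta=(\varphi_2-8\varphi_1,\ \varphi_3-27\varphi_1),\qquad\Omega=(W_2-8W_1,\ W_3-27W_1),\qquad v^\perp=(v_m)_{m\ge4}.\]
By Theorem 1.1(iii), $\Omega=-6(I_2-8I_1,\ I_3-27I_1)+O(|I|_0^2)$. By the implicit function theorem, for small $a>0$ there is a three-gap torus with $I_1=a$, $I_2\sim8a$, $I_3\sim27a$, on which $\Omega=0$ and $\partial\Omega/\partial(I_2,I_3)$ is invertible. Fix such an $a<\min_{\mathcal K}I_1$.

In an invariant neighborhood $\mathcal N\subset h^0$ of this torus, $(I_1,\Omega,\varphi_1,\theta,v^\perp)$ are smooth coordinates, and the inverse coordinate map has a bounded differential. We take $\mathcal N$ of the form $\{|\log(I_1/a)|<2a',\ |\Omega|<2a',\ |v^\perp|_0<2a'\}$, $a'\le1$, inside a ball about the origin on which $\Omega$ is Lipschitz. Put
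\[s=\lambda^{-1}\log(a/I_1),\qquad\omega=\Omega/\lambda,\qquad\nu=\epsilon/\lambda.\]
Here $0<\lambda<a'/24$ is so small that $s\le-3$ on $\mathcal K$. Let $X$ be the vector field on $\mathcal N$ given by
\[\dot s=1,\quad\dot\omega=\mathcal F,\quad\dot\varphi_1=0,\quad\dot\theta=\mathcal G,\quad\dot v^\perp=\sum_{i=1}^6\mathcal Y_i(s,\theta,\omega)\,\mathsf D_iv.\]

Next we define a field $P^0$ which brings the data from $\mathcal K$ into $\mathcal N$. Let $\bar I_2,\bar I_3$ be the actions at $s=0$, $\omega=\omega^*$, $v^\perp=0$. Take a cut-off function $\chi_4$ equal to $1$ for $s\le-3$ and to $0$ for $s\ge-2$, and a nonzero cut-off function $\chi_5\in C_0^\infty(-2,-1)$. For large $\Lambda$ and $m_*$ (with $N_{n_0}>m_*$), put
\[P^0_m=\begin{cases}-\frac12\lambda v_1,&m=1,\\ \Lambda\chi_5(s)\arctan(\bar I_m-I_m)\,v_m,&m=2,3,\\ -\Lambda\chi_5(s)\,v_m,&4\le m\le m_*,\\ \chi_4(s)\Upsilon_m,&m>m_*.\end{cases}\]
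This field is smooth also at $v_1=0$, since $\chi_4$ and $\chi_5$ vanish for large $s$.

Finally, for small $\iota>0$, let $\chi_6$ be a cut-off function of $(s,\omega,|v^\perp|_0^2)$ on $\mathcal N$, extended by zero. We require it to be supported in $\{-\iota<s<24,\ |\omega|<7,\ |v^\perp|_0<a'\}$ and to equal $1$ on
\[\mathcal N_1=\{0\le s\le23,\ |\omega|\le6,\ |v^\perp|_0\le a'/2\}.\]
The perturbation is
\[P=(1-\chi_6)P^0+\chi_6X,\qquad f_\xi(u)=d\Psi^{-1}(v)P(v),\quad v=\Psi(u).\]

The first $m_*$ components of $P$ are smooth functions on $h^0$ of at most linear growth. The rest of $P$ is $\chi_4\Upsilon+\sum_i\chi_6\mathcal Y_i\,\mathsf D_iv$, where the scalar factors are smooth bounded functions on $h^0$. By (\ref{order}),
\[P\in C^\infty(h^p,h^{p+\zeta}),\qquad|P(v)|_{p+\zeta}\le C(p,\zeta)(1+|v|_p),\qquad p\ge0,\quad\zeta<1/2.\]
Assertion (i) now follows from (\ref{transfer}), (\ref{inv}) with $g=|v|_p^2$, (\ref{comp}), their analogues for $\dot r=\mathrm{Re}\,R(r)$, and the boundedness of $\Psi^{\pm1}$ on bounded sets.\eop

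\subsection{Proof of assertion (ii)}
Fix $u(0)\in\mathcal K$ and a small $\epsilon$. Since $P_1=-\frac12\lambda v_1$ everywhere, $s(\tau)=s(0)+\tau$ along both the true and the averaged solution. We use $s$ as the time and put $T_0=23+\max_{\mathcal K}|s|$.

\smallskip\noindent\emph{Step 1. The interval $s\le0$.} For $s\le-2$ the actions $I_2,\dots,I_{m_*}$ are constant, and the norm of the higher modes changes by at most $T_0|\Upsilon|_0$. Initially this norm is uniformly small on $\mathcal K$ if $m_*$ is large. On $[-2,-1]$ the actions $I_2,\dots,I_{m_*}$ come as close to $\bar I_2,\bar I_3,0,\dots,0$ as we wish, if $\Lambda$ is large. On $[-1,0]$ the actions $I_m$, $m\ge4$, are constant, and $I_2,I_3$ change by $O(\iota)$. Choosing $\iota$, $m_*$, $\Lambda$, $n_0$ in this order, we achieve that at $s=0$ both solutions are in $\mathcal N_1$, with
\[|\omega-\omega^*|\le1/20,\qquad|v^\perp|_0\le a'/4.\]
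Let $I^0$ be the actions of the true solution at $s=0$. They depend on $\xi$ only through $\varsigma'$, and $I_m^0\le1$ for $m\ge4$.

\smallskip\noindent\emph{Step 2. The hypotheses of Lemma 5.1.} We claim that with probability at least $1-\eta$,
\begin{equation}\label{mem}
\mbox{(\ref{noise}) holds for all blocks, and (\ref{warm}) holds for all blocks with $\nu\ge2^{-n-2}$.}
\end{equation}
The signs $\varsigma_m$ are independent of $I^0$, and $\log(1+1/\delta_n)\le3n^3$. By Chebyshev's inequality, (\ref{noise}) fails for a given block with probability at most $9n^64^{-n}$.

Now let $m\in\mathcal B_{n,i}$. The action $I_m$ is constant for $-2\le s\le0$, so by (\ref{v})
\[\sqrt{2I^0_m}=|v_m(0)+\Upsilon_m\mathcal I_m|,\qquad\mathcal I_m=\int_0^\infty\chi_4(s(0)+\tau)\exp\Big(-\frac i\epsilon\int_0^\tau W_m\Big)d\tau.\]
For $s\le-2$ the solutions stay in a compact set independent of $\epsilon$, $\xi$ and $n_0$. By Theorem 1.1(iii) and (\ref{inv}), $\tilde W_m$ and $\dot W_m$ are bounded there, uniformly in $m$. We integrate by parts once, and once more in the term containing $\chi_4'$. As $\chi_4(s(0))=1$, this gives
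\[\mathcal I_m=-i\epsilon(2\pi m)^{-3}\big(1+O(m^{-3})\big).\]
Call $m$ favorable if $\varsigma'_m$ is the sign of $\mathrm{Re}\,v_m(0)$, the sign of zero being $+1$. If $m$ is favorable, $\nu\ge2^{-n-2}$ and $n_0$ is large, then
\[\sqrt{2I^0_m}\ge\tfrac12\lambda\,2^{-n-2}N_n^{-L_n}(14\pi N_n)^{-3}\ge\sqrt{2\delta_n}.\]
The probability that less than a quarter of a block is favorable is at most $4/N_n$. Summing over all blocks, we get the claim for large $n_0$.

\smallskip\noindent\emph{Step 3. Only one level acts.} With probability $1-6\eta$ there is an integer $n$ such that
\begin{equation}\label{level}
\log_2\nu^{-1}-n-\alpha\in[3\eta,1-3\eta].
\end{equation}
Then $2^{-n-2}\le\nu\le2^{-n}$, and $n\ge n_0$ if $\epsilon$ is small. Assume (\ref{mem}) and (\ref{level}).

While the solution is in $\mathcal N_1$, the variables $(\theta,\omega)$ satisfy (\ref{model}) exactly, by (\ref{v}) and (\ref{inv}). Also
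\[I_m=I^0_me^{\gamma_{n'}\varsigma_my_i}\quad\mbox{for }m\in\mathcal B_{n',i},\qquad\mbox{where }y_i=\int_0^s\mathcal Y_i.\]
During a round which starts with $|\omega-\omega^*|\le1/10$ we have $|\omega|\le5$ and $|y_i|\le2$. So $|v^\perp|_0<a'/2$, and the solution stays in $\mathcal N_1$.

Consider the first round. The field $\mathcal G$ vanishes until the trajectory has crossed $\Sigma_0$. After that, $y$ has its final value (\ref{record}), and all the $K_{n'}$ are constant. Write $Y_{n'}=(Y_{n',i})_{i\le3}$ and apply Lemma 5.1.
\begin{itemize}
\item If $n'\ge n$, then $|Y_{n'}-y|\le2\cdot4^{-n}\le\nu^{3/2}$. So $\log_2|\mathbf Y_{n'}|^{-2}=\log_2\nu^{-1}+o(1)$. By (\ref{level}), $K_{n'}=0$ for $n'>n$, and $K_n=\kappa_{M_n}(Y_n)$.
\item If $n'<n$, then $|y_1+iy_2|^2\le2^{-n-\alpha}\le2^{-n'-1-\alpha}$, and so
\[|\mathbf Y_{n'}|\le2^{-(n'+1+\alpha)/2}+2\cdot4^{-n'}.\]
For large $n_0$ the argument of $\chi_2$ exceeds $1-\eta$. So $K_{n'}=0$.
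\end{itemize}
Thus the solution performs exactly a round with $M=M_n$ and $\kappa=\kappa_M(Y)$, where $|Y-y|\le\nu^{3/2}$.

\smallskip\noindent\emph{Step 4. Capture.} The starting point of the first round does not depend on $\beta$. By (\ref{pgood}) it is good outside an event of probability at most $2\eta$. Then Lemma 4.4 and (\ref{slow}) show that $|\omega-\omega^*|\le1/12$ at $s=10$. So Step 3 applies to the second round, with the blocks $i=4,5,6$. The starting point of this round does not depend on $\tilde\beta$, so it is good outside a further event of probability at most $2\eta$.

Altogether, with probability at least $1-11\eta$, the estimates (\ref{two}) hold at $s=20$. By (\ref{slow}), $C'_{M_n}\nu\le\nu^{2/3}$. So Lemma 4.1 applies. The trajectory described in its proof has $|\omega|<6$, and $|v^\perp|_0$ is now constant, so the solution stays in $\mathcal N_1$. We conclude that
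\[|\varphi_2-8\varphi_1|_*\le1,\qquad|W_2(I^\epsilon)-8W_1(I^\epsilon)|\le\sqrt{2\lambda\epsilon}\qquad\mbox{for }22\le s\le23.\]

\smallskip\noindent\emph{Step 5. The averaged solution.} By (\ref{invav}), in $\mathcal N_1$ it satisfies $\dot\omega=\langle\mathcal F\rangle$, and $\dot J_m=\gamma_{n'}\varsigma_m\langle\mathcal Y_i\rangle J_m$ for $m\in\mathcal B_{n',i}$. So it stays in $\mathcal N_1$ as well. Each round returns $\omega$ to its initial value, and $\dot\omega=\mathbf e$ for $s\ge20$. Hence
\[W_2(J)-8W_1(J)\ge0.9\,\lambda\qquad\mbox{for }22\le s\le23.\]
Since $\Omega$ is Lipschitz, (\ref{sqrt}) shows that on this interval $|I^\epsilon-J|_0$ is bounded below by a positive constant. All constants and all smallness conditions on $\epsilon$ are uniform in $u(0)\in\mathcal K$. Theorem 0.3 is proved.\eop

\section{Application to measures on initial data}
\noindent{\it Proof of Corollary 0.4}:\quad Choose a compact set $\mathcal K\subset\{I_1I_2I_3>0\}$ with $\mu(\mathcal K)\ge1-\eta/2$, and apply Theorem 0.3 with $\eta/2$. The field $P$, and hence the solutions, depend continuously on $\xi$ in the product topology. Let $\mathsf p(\xi,\epsilon)$ be the $\mu$-measure of the set of data for which $\sup_{\tau\le T}|I^\epsilon-J|_0\ge\rho$ when $f=f_\xi$. By Fubini's theorem, $\int\mathsf p(\xi,\epsilon)\,d\mathbf P\ge1-\eta$ for $\epsilon\le\epsilon_0$. For any sequence $\epsilon_k\to0$, Fatou's lemma gives
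\[\int\limsup_k\mathsf p(\xi,\epsilon_k)\,d\mathbf P\ge1-\eta.\]
So some $f_\xi$ has the required property.\eop

\noindent{\bf Remark 6.1.} The indices $1,2,3$ can be replaced by any three distinct indices $j_1,j_2,j_3$. One takes $\theta=(j_1^3\varphi_{j_2}-j_2^3\varphi_{j_1},\ j_1^3\varphi_{j_3}-j_3^3\varphi_{j_1})$ and the corresponding $\Omega$. The coordinate map on $\mathcal N$ becomes a finite covering, through which $X$ lifts, and nothing else changes. Hence convergence in $\mu$-measure fails for some $f$ as in Theorem 0.3(i), unless $\mu$ is carried by potentials with at most two open gaps.

\end{document}
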